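\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Zbar}{\overline{\mathbf{Z}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
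\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{Period and index of locally soluble torsors\\ under modular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that period equals index for everywhere locally soluble torsors under the abelian variety of a newform of analytic rank at most $1$, provided that every prime factor of the period is at least $7$, is unramified in the coefficient field, and has large Galois image. The same holds for products of genus $1$ curves over $\bQ$. The points of minimal degree that we find are defined over dihedral fields. No finiteness of Tate--Shafarevich groups is assumed. Instead, we show that Heegner points can be kept nonzero while a Selmer group is cut down by twisting.
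\end{abstract}

\section{Introduction}

\paragraph{Period and index of torsors.}
Let $X$ be a torsor under an abelian variety $A$ of dimension $g$ over a field $k$. Two integers measure how far $X$ is from having a rational point. The \emph{period} $\per(X)$ is the order of its class in $H^1(k,A)$, and the \emph{index} $\ind(X)$ is the greatest common divisor of the degrees of its closed points. Lang and Tate \cite{LT} began the comparison of the two. In characteristic zero one has
\[
\per(X)\mid \ind(X)\mid \per(X)^{2g}.
\]
The period is a cohomological invariant. To bound the index, on the other hand, one has to produce algebraic points.

\paragraph{Locally soluble torsors.}
Suppose that $k$ is a number field and that $X$ has points over all completions of $k$, so that its class lies in the Tate--Shafarevich group $\Sha(A/k)$. When $g=1$, Cassels \cite{Cas} proved that $\ind(X)=\per(X)$. His argument turns a rational divisor class into a rational divisor, and it uses that divisors on a curve are zero-cycles. The period--index problem for $\Sha$ asks what remains of this theorem when $g>1$. Clark \cite{Cl} extended the argument with divisors to higher dimension. Under hypotheses on the polarization, it gives bounds of the shape $g!\per(X)^g$.

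The difficulty is visible for a product $C_1\times\dots\times C_r$ of locally soluble genus $1$ curves of prime period $p$. Each factor has points of degree $p$, and this bounds the index of the product by $p^r$. To obtain a point of degree $p$ on the product, one needs a single field of degree $p$ that works for all the factors. A related question concerns the Galois groups of such fields. \c{C}iperiani and Wiles \cite{CW} proved that a locally soluble genus $1$ curve over $\bQ$ with semistable Jacobian has a solvable point. Their fields lie in anticyclotomic towers, and the method does not give points of degree equal to the index.

\paragraph{The twisting method.}
For $p=2$, a common quadratic point on the $C_i$ corresponds to a rational point on a Kummer variety. Such points are found by a method of Swinnerton-Dyer: one twists the Jacobians until their Selmer groups are as small as possible, and deduces from the finiteness of $\Sha$ \emph{for the twists} that the remaining Selmer classes come from points. See \cite{SSD}, \cite{HS} and, for zero-cycles, \cite{CSS}. When the twists are elliptic curves over $\bQ$, the finiteness hypothesis can now be replaced by the converse theorem of \cite{OA}; see \cite{CTS}. For periods $p\geq 7$ the natural twists are those of Mazur and Rubin \cite{MR07}. They have dimension $(p-1)g$, and that converse theorem does not apply to them.

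\paragraph{Main results.}
We extend Cassels' theorem, unconditionally, to a class of abelian varieties of arbitrary dimension. By a \emph{newform} we mean a newform $f$ of weight $2$ on some $\Gamma_0(N)$. An abelian variety over $\bQ$ is \emph{attached to $f$} if it is isogenous to Shimura's quotient $A_f$ of $J_0(N)$ and the full ring of integers $\cO_f$ of the coefficient field of $f$ acts on it. Let $A=A_1\times\dots\times A_r$, where $A_j$ is attached to a newform $f_j$, and let $\cO=\prod_j\cO_{f_j}$. We call a prime $p$ \emph{generic for $A$} if
\begin{itemize}
\item[--] $p\geq 7$ and $p$ is unramified in $\cO$, and
\item[--] the image of the Galois action on $A[p]\cong(\cO/p\cO)^2$ contains $\SL_2(\cO/p\cO)$.
\end{itemize}
There is no condition on the reduction of $A$ at $p$ or on the Tamagawa numbers of $A$.

\begin{theorem}\label{thm:newform}
Let $f$ be a newform with $\ord_{s=1}L(f,s)\leq 1$, and let $A$ be attached to $f$. Let $X$ be an everywhere locally soluble $A$-torsor of period $n>1$, and suppose that every prime factor of $n$ is generic for $A$. Then $\ind(X)=n$. More precisely, $X$ has points over infinitely many number fields of degree $n$ whose Galois closure is dihedral of degree $2n$.
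\end{theorem}

\begin{theorem}\label{thm:curves}
Let $C_1,\dots,C_r$ be everywhere locally soluble genus $1$ curves over $\bQ$ whose Jacobians $E_1,\dots,E_r$ have analytic rank at most $1$. Let $n>1$ be the least common multiple of their periods, and suppose that every prime factor of $n$ is generic for $E_1\times\dots\times E_r$. Then there are infinitely many number fields of degree $n$, with dihedral Galois closure of degree $2n$, over which all the $C_j$ have points. In particular, $\ind(C_1\times\dots\times C_r)=n$.
\end{theorem}

Already for $r=1$, this gives points that can be expressed by radicals and have the least possible degree. Both theorems follow from the next one.

\begin{theorem}\label{thm:main}
Let $A=A_1\times\dots\times A_r$, where $A_j$ is attached to a newform $f_j$, and let $N$ be the product of the levels. Let $p$ be generic for $A$, and let $m=p^a$ with $a\geq1$. Let $M$ be an imaginary quadratic field in which every prime factor of $2pN$ splits, and suppose that each $L(f_j/M,s)$ has a simple zero at $s=1$. Then every element of $\Sha(A/\bQ)[m]$ becomes trivial over infinitely many cyclic extensions $L/M$ of degree $m$ that are contained in ring class fields of $M$.
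\end{theorem}

The proofs of Theorems~\ref{thm:newform} and~\ref{thm:main} use only classical results. For Theorem~\ref{thm:curves} with $r\geq2$, we use the preprints \cite{Smi} and \cite{OA} to find the field $M$. We do not settle the period--index problem for all of $\Sha$. Our method says nothing about forms of analytic rank at least $2$, about the primes $2$, $3$ and $5$ or other non-generic primes, or about abelian varieties that are not modular.

\paragraph{Proof sketch of Theorem~\ref{thm:main}.}
Let $\chi$ be a ring class character of $M$ of order $m$, let $L$ be the field that it cuts out, and let $B$ be the kernel of the norm $\Res_{L/M}A\to A$. We look for $\chi$ such that the given class defines an element of $\Sha(B/M)$, and such that
\begin{itemize}
\item[(i)] the residual Selmer groups of $B$ have dimension $1$;
\item[(ii)] the Heegner points attached to $\chi,\chi^p,\dots,\chi^{m/p}$ are nonzero.
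\end{itemize}
These two conditions force the relevant part of $\Sha(B/M)$ to vanish (Proposition~\ref{prop:sha}), and then the class dies over $L$.

One reaches (i) by adding ramified primes to $\chi$, as in \cite{Kol} and \cite{MR04}. Condition (ii) holds for the trivial character, by the Gross--Zagier formula. Kriz and Nordentoft \cite{KN} showed, for central $L$-values, how norm relations propagate nonvanishing to characters with more ramification. They use primes whose Euler factors are $p$-adic units, and such primes do not change the Selmer group. The primes needed for (i) have Euler factors of positive valuation. We deal with them in two steps.

First, we construct arbitrarily long sequences of primes $q_1,\dots,q_R$ such that adding any \emph{odd} number of them to the conductor changes the Selmer group in a prescribed way (Proposition~\ref{prop:family}). Second, we show that if (ii) failed for all the resulting characters, then the product of the Heegner points of $\chi$ with the Euler factors at $q_1,\dots,q_R$ would have $p$-adic valuation at least $R/2$ (Lemma~\ref{lem:fourier}). We can arrange that each $q_i$ contributes less than $2p/(p-1)^2$ to this valuation. For $p\geq7$ and large $R$, this is a contradiction. Summing over a family of twists to gain divisibility goes back to Zhao \cite{Zh}. For $p=2$, families of twists built from prescribed residue symbols are used in \cite{Smi} and \cite{BT}.

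Section~\ref{sec:selmer} treats Selmer groups, Section~\ref{sec:heegner} treats Heegner points, and Section~\ref{sec:proofs} contains the proofs of the three theorems.

\paragraph{Notation.}
We write $\Gamma_K$ for the absolute Galois group of a field $K$. We let $\Zbar$ be the ring of integers of $\overline{\bQ}_p$, with valuation $v_p$ normalized by $v_p(p)=1$. Characters of $p$-power order take values in $\Zbar^\times$.

In Sections~\ref{sec:selmer} and~\ref{sec:heegner} we keep the hypotheses of Theorem~\ref{thm:main}. We write $\varepsilon$ for the quadratic character of $M/\bQ$, $S$ for the set of primes of $M$ dividing $pN$, and $M[c]$ for the ring class field of conductor $c$. Since $2$ splits in $M$, the only units of $M$ are $\pm1$.

The letter $\lambda$ always denotes a prime of $\cO$ above $p$. We let $\cO_\lambda$ be the completion, $F_\lambda$ its fraction field and $k_\lambda$ its residue field, and we fix an embedding $\cO_\lambda\subset\Zbar$. We put
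\[
W_\lambda=A[\lambda^a],\qquad V_\lambda=V_\lambda^+=A[\lambda],\qquad V_\lambda^-=V_\lambda\otimes\varepsilon .
\]
Thus $A[m]=\bigoplus_\lambda W_\lambda$, and $V_\lambda^-$ is the $\lambda$-torsion of the quadratic twist of $A$ by $\varepsilon$. A local class in $H^1(\bQ_v,V_\lambda^\pm)$ is \emph{Kummer} if it dies in the cohomology of the corresponding abelian variety. Finally, $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\section{Selmer groups of dihedral twists}\label{sec:selmer}

\subsection{Preliminaries on the Galois representation}

The Tate module $T_pA$ is free of rank $2$ over $\cO\otimes\bZ_p$, and its determinant is the cyclotomic character.

\begin{lemma}\label{lem:image}
\begin{enumerate}
\item[{\em (1)}] If $K/\bQ$ is a finite solvable Galois extension, then the image of $\Gamma_K$ in $\GL(T_pA)$ contains $\SL_2(\cO\otimes\bZ_p)$. In particular, $A(K)[p]=0$.
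\item[{\em (2)}] There is a perfect alternating $k_\lambda$-bilinear Galois-equivariant pairing $V_\lambda^\pm\times V_\lambda^\pm\to k_\lambda(1)$. For the resulting symmetric pairing on $H^1(\bQ_v,V_\lambda^\pm)$, the space of Kummer classes is its own orthogonal complement.
\end{enumerate}
\end{lemma}

\begin{proof}
For $K=\bQ$, statement (1) is \cite[Theorem 2.1]{Rib}. The general case follows because $\SL_2(\cO\otimes\bZ_p)$ has no nontrivial finite solvable quotient.

Every polarization $\phi$ of $A_j$ is $\cO_{f_j}$-linear, as the coefficient field is totally real. By (1), the $\lambda$-part of $\ker\phi$ is $A_j[\lambda^{b_\lambda}]$ for some $b_\lambda\geq0$. Choose a totally positive $\alpha$ in the coefficient field, integral away from $p$, with $\ord_\lambda(\alpha)=-b_\lambda$ for all $\lambda$. Then $\phi\circ\alpha$ is a polarization of degree prime to $p$. Statement (2) follows from its Weil pairing and Tate's local duality.
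\end{proof}

\subsection{Auxiliary primes and admissible characters}

Let $M_0$ be the extension of $M(\mu_m)$ generated by the $m$th roots of all $\alpha\in M^\times$ whose valuations outside $S$ are divisible by $m$. It is a finite solvable Galois extension of $\bQ$.

\begin{definition}
A prime $q\nmid pN$ is \emph{auxiliary} if it splits completely in $M_0$ and, for every $\lambda$, a Frobenius element at $q$ acts on $W_\lambda$ either as $-1$ or, in a suitable basis, as $u$. In the second case we say that $q$ is \emph{active at $\lambda$}.

Let $c$ be a squarefree product of auxiliary primes. A character $\chi\colon\Gal(M[c]/M)\to\mu_m$ is \emph{admissible of level $c$} if it is trivial on the decomposition groups at $S$ and surjective on the inertia group at every prime dividing $c$. When $c=1$, we only allow $\chi=1$. We write $L_\chi$ for the extension of $M$ cut out by $\chi$.
\end{definition}

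\begin{lemma}\label{lem:character}
For every auxiliary prime $q$, there is an admissible character $\chi_q$ of level $q$.
\end{lemma}

\begin{proof}
The inertia group of $M[q]/M$ at either prime above $q$ is the cyclic group $U=(\cO_M/q)^\times/(\bZ/q)^\times$. Its order $q-1$ is divisible by $m$. Let $P$ be the quotient of $\Gal(M[q]/M)$ by the $m$th powers and the Frobenius elements at $S$. By class field theory, the kernel of $U\to P$ consists of the classes of those $\alpha\in M^\times$, prime to $q$, whose valuations outside $S$ are divisible by $m$. Since $q$ splits completely in $M_0$, such an $\alpha$ is an $m$th power modulo $q$. Hence $U/U^m$ embeds in $P$. As $P$ is killed by $m$, an isomorphism $U/U^m\cong\mu_m$ extends to $P$.
\end{proof}

Let $q$ be auxiliary. Since $q$ splits in $M$, the modules $V_\lambda^+$ and $V_\lambda^-$ agree on $\Gamma_{\bQ_q}$. If $q$ is not active at $\lambda$, then
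\begin{equation}\label{eq:inactive}
H^1(\bQ_q,V_\lambda)=H^1(\bQ_q,W_\lambda)=0 .
\end{equation}
If $q$ is active at $\lambda$, then $H^1(\bQ_q,V_\lambda)$ has dimension $2$ over $k_\lambda$, and the unramified classes form an isotropic line $H^1_{\mathrm{ur}}$. There is exactly one other isotropic line, which we denote by $H^1_{\mathrm{tr}}$.

For a squarefree product $c$ of auxiliary primes, we let
\[
\Sel_\lambda^\pm(c)\subset H^1(\bQ,V_\lambda^\pm)
\]
be the space of classes that are Kummer at every place not dividing $c$ and lie in $H^1_{\mathrm{tr}}$ at every prime factor of $c$ active at $\lambda$. We write $d_\lambda^\pm(c)$ for its dimension over $k_\lambda$. By \eqref{eq:inactive}, primes that are not active at $\lambda$ have no effect on it.

\subsection{The kernel of the norm}

Let $\chi$ be admissible of level $c>1$. Put $L=L_\chi$, and let $\sigma$ generate the cyclic group $G=\Gal(L/M)$ of order $m$. Define
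\[
B_\chi=\ker\bigl(\Res_{L/M}A_L\longrightarrow A_M\bigr).
\]
This is an abelian variety over $M$ with an action of $\cO[G]/(\sum_{g\in G}g)$. Over $L$, it is the variety of $m$-tuples in $A$ with sum zero, so that the first $m-1$ coordinates identify it with $A^{m-1}$. The diagonal gives an inclusion $A[m]\subset B_\chi$ over $M$, whose image is the kernel of $\sigma-1$.

\begin{proposition}\label{prop:sha}
Suppose that $B_\chi(M)\otimes_\cO F_\lambda$ has dimension at least $m-1$. Then $d_\lambda^+(c)+d_\lambda^-(c)\geq1$. If equality holds, then $\Sha(B_\chi/M)[\lambda^\infty]=0$.
\end{proposition}

\begin{proof}
Write $B=B_\chi$, $V=V_\lambda$, $W=W_\lambda$ and $D=B[\lambda^\infty]$. The ring $\Lambda=\cO_\lambda[G]/(\sum_g g)$ is local, with maximal ideal $\fm=(p,\sigma-1)$, and it is free of rank $m-1$ over $\cO_\lambda$. We have $D[\fm]=V$. Let $\cS\subset H^1(M,D)$ be the usual Selmer group, which fits in an exact sequence
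\begin{equation}\label{eq:kummer}
0\longrightarrow B(M)\otimes_\cO F_\lambda/\cO_\lambda\longrightarrow \cS\longrightarrow\Sha(B/M)[\lambda^\infty]\longrightarrow0 .
\end{equation}

\begin{claim}\label{claim:socle}
We have $\dim_{k_\lambda}\cS[\fm]\leq d_\lambda^+(c)+d_\lambda^-(c)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:socle}]
All composition factors of the $\Gamma_M$-module $D$ are isomorphic to $V$. By Lemma~\ref{lem:image}(1), no subquotient of $D\oplus D$ has nonzero invariants. Hence the embedding $(p,\sigma-1)\colon D/V\to D\oplus D$ is injective on $H^1(M,-)$. It follows that every element of $\cS[\fm]$ is the image of a class $x\in H^1(M,V)$. We determine the local behaviour of $x$ at a finite place $w$ of $M$.

If $w\in S$, then $w$ splits completely in $L$. Over $M_w$, the inclusion $V\subset B$ is the diagonal map to $A^{m-1}$. Since $x$ dies in $H^1(M_w,B)$, it is Kummer at $w$.

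If $w\notin S$, then $H^1(M_w,D)\to H^1(M_w,B)$ is injective, so $x$ dies in $H^1(M_w,D)$. If moreover $w\nmid c$, then $D$ is unramified at $w$. Hence $x$ is unramified at $w$, that is, Kummer.

Finally, let $w$ lie above a prime factor $q$ of $c$ that is active at $\lambda$. Then $M_w=\bQ_q$. We show that the kernel $J$ of $H^1(M_w,V)\to H^1(M_w,D)$ is $H^1_{\mathrm{tr}}$. Note that $J$ is the cokernel of $H^0(M_w,D)\to H^0(M_w,D/V)$. The inertia group at $w$ acts on $D$ through a surjection onto $G$. Its invariants in $D$ are therefore $W$, and its invariants in $D/V$ form an extension of a submodule of $V$ by $W/V$. Frobenius acts on $W$ as $u$. So $H^0(M_w,D)$ has length $a$ over $\cO_\lambda$, its image in $D/V$ has length $a-1$, and $H^0(M_w,D/V)$ has length at most $(a-1)+1$. Thus $\dim J\leq1$.

On the other hand, the kernel of $(\sigma-1)^2$ on $D[p]$ is the tensor product of $V$ with an extension of $\bF_p$ by $\bF_p$, whose class is a surjection $\chi_1\colon G\to\bF_p$. If $P\in H^0(M_w,V)$ is nonzero, it follows that $\chi_1\cup P\in J$. This class is ramified, and it is isotropic because the pairing on $V$ is alternating. Hence it spans $H^1_{\mathrm{tr}}$, and $J=H^1_{\mathrm{tr}}$.

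The local conditions that we have found are stable under $\Gal(M/\bQ)$. As $p$ is odd, the decomposition $H^1(M,V)=H^1(\bQ,V^+)\oplus H^1(\bQ,V^-)$ puts $x$ in $\Sel_\lambda^+(c)\oplus\Sel_\lambda^-(c)$.
\end{proof}

By \eqref{eq:kummer}, the group $\cS$ is nonzero. Hence $\cS[\fm]\neq0$, and the inequality follows from the claim. Suppose that equality holds. By Nakayama's lemma, the Pontryagin dual $\cS^\vee$ is a cyclic $\Lambda$-module, so it is generated by $m-1$ elements over $\cO_\lambda$. It surjects onto the dual of the first term of \eqref{eq:kummer}, which is free of rank at least $m-1$ over $\cO_\lambda$. This surjection must be an isomorphism, and so the last term of \eqref{eq:kummer} vanishes.
\end{proof}

\subsection{Families of auxiliary primes}

In this subsection we fix an admissible character $\chi$ of level $c>1$, a prime $\lambda$, and a basis of $W=W_\lambda$. We write $V^\pm=V_\lambda^\pm$ and $V=V^+$, and we identify $V/(u-1)V$ with $k_\lambda$. This space embeds in $W/(u-1)W$. By Lemma~\ref{lem:image}(1), we have $H^1(\bQ,V)=H^1(\bQ,W)[\lambda]$.

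\begin{lemma}\label{lem:chebotarev}
Let $H^+\subset H^1(\bQ,W)$ and $H^-\subset H^1(\bQ,V^-)$ be finite $\cO_\lambda$-submodules, and let
\[
\alpha^+\colon H^+\longrightarrow W/(u-1)W,\qquad \alpha^-\colon H^-\longrightarrow V/(u-1)V
\]
be $\cO_\lambda$-linear. There are infinitely many auxiliary primes $q\nmid c$, active at $\lambda$ only, which have a Frobenius element $\Fr_q\in\Gamma_M$ such that
\begin{enumerate}
\item[{\em (1)}] $\Fr_q$ acts on $W$ as $u$, and $\chi(\Fr_q)$ has order $m$;
\item[{\em (2)}] every $x\in H^\pm$ is unramified at $q$, and $x(\Fr_q)\equiv\alpha^\pm(x)$ modulo the image of $u-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime of $M$ dividing $c$ is totally ramified in $L_\chi$ and split in $M_0$, so $L_\chi\cap M_0=M$. By Lemma~\ref{lem:image}(1), the group $\Gamma_{M_0L_\chi}$ acts on $A[m]$ through all of $\SL_2(\cO/m\cO)$. We may thus choose $\tau\in\Gamma_{M_0}$ such that $\chi(\tau)$ has order $m$, and such that $\tau$ acts as $u$ on $W$ and as $-1$ on $W_{\lambda'}$ for all $\lambda'\neq\lambda$.

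Let $K=M_0L_\chi(A[m])$. Evaluation of cocycles gives a $\Gal(K/\bQ)$-equivariant homomorphism
\begin{equation}\label{eq:evaluation}
\Gamma_K\longrightarrow\Hom_{\cO_\lambda}(H^+,W)\oplus\Hom_{\cO_\lambda}(H^-,V^-).
\end{equation}
We show that it is surjective. The field $M$ is ramified at a prime not dividing $pN$, so some element of $\Gal(K/\bQ)$ acts trivially on $W$ and as $-1$ on $V^-$. Hence the image of \eqref{eq:evaluation} is the direct sum of its two projections. The group $\SL_2(\cO_\lambda/m)$ generates the ring of all $2\times2$ matrices over $\cO_\lambda/m$. The image is therefore $\Hom(H^+/H_0^+,W)\oplus\Hom(H^-/H_0^-,V^-)$ for some submodules $H_0^\pm\subset H^\pm$. These consist of classes that die over $K$. But $\Gal(K/\bQ)$ has a central element acting as $-1$ on $W$ and on $V^-$, so its cohomology with these coefficients vanishes. Thus $H_0^\pm=0$.

For $h\in\Gamma_K$ we have $x(h\tau)=x(h)+x(\tau)$. The projections $W\to W/(u-1)W$ and $V\to V/(u-1)V$ split over $\cO_\lambda$. So we can choose $h$ with $x(h\tau)\equiv\alpha^\pm(x)$ for all $x\in H^\pm$. Apply Chebotarev's theorem to $h\tau$, in a finite Galois extension of $\bQ$ that contains $K$ and trivializes $H^+$ and $H^-$.
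\end{proof}

The next proposition is well known for $R=1$; compare \cite[\S4.1]{MR04}. We need it for all subsets of odd cardinality at once.

\begin{proposition}\label{prop:family}
Let $\psi^\pm\colon\Sel_\lambda^\pm(c)\to k_\lambda$ be linear forms. Let $\xi\in H^1(\bQ,W)$ be a class, possibly zero, such that $(\cO_\lambda\xi)[\lambda]\subset\ker\psi^+$. For every $R\geq1$, there are distinct auxiliary primes $q_1,\dots,q_R$, not dividing $c$ and active at $\lambda$ only, with the following properties.
\begin{enumerate}
\item[{\em (1)}] For every $i$, the root of unity $\chi(\Fr_{q_i})$ has order $m$, and $\xi$ is locally trivial at $q_i$.
\item[{\em (2)}] Let $I\subset\{1,\dots,R\}$ have odd cardinality, and put $c_I=c\prod_{i\in I}q_i$. For each sign, if $\psi^\pm\neq0$ then $\Sel_\lambda^\pm(c_I)=\ker\psi^\pm$, and if $\psi^\pm=0$ then $\Sel_\lambda^\pm(c_I)$ contains $\Sel_\lambda^\pm(c)$ with codimension $1$.
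\end{enumerate}
\end{proposition}

\begin{proof}
We choose the primes one at a time by Lemma~\ref{lem:chebotarev}. Once $q_i$ is chosen, we define coordinates $(f_i,t_i)$ on $H^1(\bQ_{q_i},V^\pm)$ as follows. The form $f_i$ vanishes on $H^1_{\mathrm{tr}}$, and on $H^1_{\mathrm{ur}}$ it is evaluation at $\Fr_{q_i}$. The form $t_i$ vanishes on $H^1_{\mathrm{ur}}$, and it is scaled so that the local pairing is $f_i(x)t_i(y)+t_i(x)f_i(y)$.

Let $H_i^\pm\subset H^1(\bQ,V^\pm)$ be the finite space of classes that satisfy the local conditions of $\Sel_\lambda^\pm(c)$ outside $q_1,\dots,q_i$. In particular, $H_0^\pm=\Sel_\lambda^\pm(c)$. We require that
\begin{equation}\label{eq:recursion}
f_1=\psi^\pm\ \text{ on }H_0^\pm,\qquad f_{i+1}=f_i+t_i\ \text{ on }H_i^\pm\quad(i\geq1).
\end{equation}
By induction, each form prescribed in \eqref{eq:recursion} vanishes on $(\cO_\lambda\xi)[\lambda]=\cO_\lambda\xi\cap H_i^+$. So it extends to $H_i^++\cO_\lambda\xi$ with value $0$ on $\xi$. Lemma~\ref{lem:chebotarev} therefore gives primes that satisfy both \eqref{eq:recursion} and (1).

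For (2), we fix a sign and drop it from the notation. Let $Z_i$ be the image of $H_i$ in the quadratic space $\bigoplus_{j\leq i}H^1(\bQ_{q_j},V)$. The local conditions defining $\Sel_\lambda(c)$ are self-dual. By Poitou--Tate duality \cite[Theorem 2.3.4]{MR04}, the subspace $Z_i$ is Lagrangian, that is, isotropic of dimension $i$.

\begin{claim}\label{claim:lagrangian}
For $1\leq i\leq R$, the space $Z_i$ consists of the vectors $(f_j,t_j)_{j\leq i}$ such that
\begin{equation}\label{eq:lagrangian}
f_j=s+\sum_{l<j}t_l-\sum_{j<l\leq i}t_l\qquad(1\leq j\leq i)
\end{equation}
for some $s\in k_\lambda$, subject to $\sum_jt_j=0$ if $\psi\neq0$, and to $s=0$ if $\psi=0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:lagrangian}]
Let $Z_i'$ be the space described in the claim. It has dimension $i$, and $\sum_jf_jt_j=s\sum_jt_j=0$ on it. So it is Lagrangian.

The intersection $Z_1\cap H^1_{\mathrm{ur}}$ is the image of $H_0$. Hence $Z_1=H^1_{\mathrm{ur}}$ if $\psi\neq0$, and $Z_1=H^1_{\mathrm{tr}}$ if $\psi=0$. In both cases $Z_1=Z_1'$.

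Suppose that $Z_i=Z_i'$. The intersection $Y$ of $Z_{i+1}$ with the hyperplane $t_{i+1}=0$ is the image of $H_i$. By \eqref{eq:recursion}, it is the graph of $f_{i+1}=f_i+t_i$ over $Z_i$. By \eqref{eq:lagrangian}, the intersection of $Z_{i+1}'$ with the same hyperplane is also $Y$. Now $Y$ is isotropic of dimension $i$ in a split quadratic space of dimension $2i+2$, so it lies in exactly two Lagrangians. One of them is $Z_i\oplus H^1_{\mathrm{ur}}$, which is contained in the hyperplane. Neither $Z_{i+1}$ nor $Z_{i+1}'$ is contained in the hyperplane, so they are equal.
\end{proof}

The space $\Sel_\lambda(c_I)$ is cut out in $H_R$ by the equations $t_j=0$ for $j\notin I$ and $f_j=0$ for $j\in I$. We solve them in $Z_R$. If $j<j'$ are consecutive elements of $I$, then \eqref{eq:lagrangian} gives $0=f_{j'}-f_j=t_j+t_{j'}$. Since $|I|$ is odd, it follows that
\[
(t_j)_{j\in I}=(t,-t,t,\dots,-t,t)
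\]
for some $t\in k_\lambda$, and $\sum_jt_j=t$. The equation $f_j=0$ for the least $j\in I$ then reads $s=0$. So the space of solutions in $Z_R$ is zero if $\psi\neq0$, and is a line if $\psi=0$. Finally, on $H_0$ all the $t_j$ vanish and all the $f_j$ equal $\psi$. Thus the kernel of $H_R\to Z_R$ is $\ker\psi$. This proves (2).
\end{proof}

\section{Nonvanishing of Heegner points}\label{sec:heegner}

\subsection{Preliminaries on Heegner points}

For each $j$, let $N_j$ be the level of $f_j$. Fix a Hecke-equivariant surjection $J_0(N_j)\to A_j$ and an ideal of $\cO_M$ with quotient $\bZ/N_j\bZ$, and map $X_0(N_j)$ to $J_0(N_j)$ using the cusp $\infty$. These choices determine a Heegner point $y_c\in A(M[c])$ for every $c$ prime to $N$. For a prime $q\nmid N$, let $a_q\in\cO$ be the tuple of $q$th Fourier coefficients of the $f_j$. It is the trace of $\Fr_q$ on $T_pA$.

\begin{theorem}\label{thm:heegner}
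\begin{enumerate}
\item[{\em (1)}] If $q\nmid cN$ is a prime that splits in $M$ as $\fq\bar\fq$, then
\[
\Tr_{M[cq]/M[c]}(y_{cq})=(a_q-\Fr_\fq-\Fr_\fq^{-1})\,y_c .
\]
\item[{\em (2)}] {\em (Gross--Zagier)} If $L(f_j/M,s)$ has a simple zero at $s=1$, then the component of $\Tr_{M[1]/M}(y_1)$ in $A_j(M)$ has infinite order.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[\S3.1, Proposition 1]{PR} for (1) and \cite[Theorem I.6.3]{GZ} for (2).
\end{proof}

For a character $\rho\colon\Gal(M[c]/M)\to\mu_m$, we put
\[
y_{c,\lambda}(\rho)=\sum_{\gamma\in\Gal(M[c]/M)}\gamma y_c\otimes\rho(\gamma)\ \in\ A(M[c])\otimes_\cO\Zbar ,
\]
where $\cO$ maps to $\Zbar$ through $\cO_\lambda$. For $q$ as in Theorem~\ref{thm:heegner}(1), we have
\begin{equation}\label{eq:euler}
y_{cq,\lambda}(\rho)=\bigl(a_q-\rho(\Fr_\fq)-\rho(\Fr_\fq)^{-1}\bigr)\,y_{c,\lambda}(\rho).
\end{equation}

\begin{definition}
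An admissible character $\chi$ of level $c$ is \emph{nonvanishing} if $y_{c,\lambda}(\chi^{p^j})\neq0$ for every $\lambda$ and every $0\leq j<a$.
\end{definition}

By Theorem~\ref{thm:heegner}(2), the trivial character of level $1$ is nonvanishing.

\begin{lemma}\label{lem:rank}
If $\chi$ is nonvanishing of level $c>1$, then $B_\chi(M)\otimes_\cO F_\lambda$ has dimension at least $m-1$ for every $\lambda$.
\end{lemma}

\begin{proof}
The group $G=\Gal(L_\chi/M)$ acts on $y_{c,\lambda}(\chi^{p^j})$ through a character of order $p^{a-j}$. Since $F_\lambda/\bQ_p$ is unramified, all characters of $G$ of a given order are conjugate over $F_\lambda$. Hence each of the $m-1$ nontrivial characters of $G$ occurs in $A(L_\chi)\otimes_\cO F_\lambda$ after extension of scalars. The kernel of the trace on this space is $B_\chi(M)\otimes_\cO F_\lambda$.
\end{proof}

\subsection{A lemma on Fourier transforms}

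Fix a primitive $m$th root of unity $\zeta\in\Zbar$. We call a function $\varphi\colon(\bZ/m\bZ)^R\to\Zbar$ an \emph{integral transform} if
\[
\varphi(e)=\sum_{g\in(\bZ/m\bZ)^R}\mu(g)\,\zeta^{e\cdot g}
\]
for some $\mu(g)\in\Zbar$. A product of integral transforms is an integral transform. We call a vector $e\in(\bZ/m\bZ)^R$ \emph{odd} if each coordinate is either $0$ or a unit, and the number of units is odd.

\begin{lemma}\label{lem:fourier}
If an integral transform $\varphi$ vanishes at every odd vector, then $v_p(\varphi(0))\geq R/2$.
\end{lemma}

\begin{proof}
Let $\theta\colon\bZ/m\bZ\to\bZ$ take the value $p$ on the classes of $0,1,\dots,m/p-1$, and the value $0$ elsewhere. The function $\theta-1$ sums to zero on every coset of the subgroup of order $p$. Its Fourier expansion therefore involves only the faithful characters:
\[
\theta(g)-1=\sum_{b\in(\bZ/m\bZ)^\times}w(b)\,\zeta^{bg},\qquad w(b)\in\overline{\bQ}_p .
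\]
Consider the polynomial
\[
\Phi(X)=\sum_g\mu(g)\prod_{i=1}^R\bigl(1+(\theta(g_i)-1)X\bigr).
\]
We have $\Phi(0)=\varphi(0)$. Expanding the product shows that the coefficient of $X^d$ is a linear combination of values $\varphi(e)$, where $e$ has $d$ unit coordinates and all its other coordinates are $0$. By assumption, $\Phi$ is thus an even polynomial, and we may write
\[
\Phi(X)=\sum_{0\leq d\leq R/2}b_d\,(X^2-1)^d .
\]
Every linear factor in the definition of $\Phi$ is $1-X$ or $1+(p-1)X$. Both become divisible by $p$ on substituting $X=1+pT$. Hence
\[
\sum_d b_d\,p^d\,(2T+pT^2)^d=\Phi(1+pT)\in p^R\,\Zbar[T].
\]
The polynomials $(2T+pT^2)^d$ are linearly independent modulo the maximal ideal of $\Zbar$. It follows that $v_p(b_d)\geq R-d\geq R/2$ for all $d$. Since $\Phi(0)=\sum_d(-1)^db_d$, we are done.
\end{proof}

\subsection{Adding primes to the level}

\begin{proposition}\label{prop:step}
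Let $\chi$ be a nonvanishing character of level $c$. There is an integer $R\geq1$ with the following property. Let $q_1,\dots,q_R$ be distinct auxiliary primes not dividing $c$. Suppose that for every $i$, either $q_i$ is active at no $\lambda$, or $q_i$ is active at exactly one $\lambda$ and $\chi(\Fr_{q_i})$ has order $m$. Then, for some $I\subset\{1,\dots,R\}$ of odd cardinality, there is a nonvanishing character of level $c\prod_{i\in I}q_i$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:image}(1), the $\cO_\lambda$-module $A(M[c])\otimes_\cO\cO_\lambda$ is free. For every $\lambda$ and every $0\leq j<a$, choose an $\cO_\lambda$-valued linear form $\ell_{\lambda,j}$ on it whose $\Zbar$-linear extension is nonzero on $y_{c,\lambda}(\chi^{p^j})$. Put
\[
C=\sum_{\lambda,j}v_p\bigl(\ell_{\lambda,j}(y_{c,\lambda}(\chi^{p^j}))\bigr),
\]
and take any integer $R>9C$.

Let $q_1,\dots,q_R$ be as in the statement, and put $c'=cq_1\cdots q_R$. Since $A(M[c'])$ has no $p$-torsion, a point $P\in A(M[c'])$ with $pP\in A(M[c])$ is itself defined over $M[c]$. So $A(M[c])\otimes_\cO\cO_\lambda$ is a direct summand of $A(M[c'])\otimes_\cO\cO_\lambda$. We extend each $\ell_{\lambda,j}$ to an $\cO_\lambda$-valued form on the larger module. For $e\in(\bZ/m\bZ)^R$, define
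\[
\chi_e=\chi\prod_{i=1}^R\chi_{q_i}^{e_i},\qquad
\varphi(e)=\prod_{\lambda}\prod_{j=0}^{a-1}\ell_{\lambda,j}\bigl(y_{c',\lambda}(\chi_e^{p^j})\bigr),
\]
with $\chi_{q_i}$ as in Lemma~\ref{lem:character}. Writing $\chi_{q_i}(\gamma)=\zeta^{g_i(\gamma)}$, we see that the factor of index $(\lambda,j)$ equals
\[
\sum_{\gamma\in\Gal(M[c']/M)}\ell_{\lambda,j}(\gamma y_{c'})\,\chi(\gamma)^{p^j}\,\zeta^{\,e\cdot p^jg(\gamma)} .
\]
Hence $\varphi$ is an integral transform.

We compute $v_p(\varphi(0))$ from \eqref{eq:euler}. Let $q$ be one of the $q_i$, and let $z=\chi(\Fr_q)^{p^j}$. If $q$ is not active at $\lambda$, then $a_q\equiv-2\pmod\lambda$, and $a_q-z-z^{-1}$ is a unit. If $q$ is active at $\lambda$, then $v_p(a_q-2)\geq1$ and $z$ has order $p^{a-j}$. In that case
\[
v_p(a_q-z-z^{-1})=v_p\bigl((1-z)(1-z^{-1})\bigr)=\frac{2}{p^{a-j-1}(p-1)} .
\]
Summing over $j$ and $\lambda$, each $q_i$ contributes less than $2p/(p-1)^2$. As $p\geq7$, this is at most $7/18$. Therefore
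\[
v_p(\varphi(0))\leq C+\tfrac{7}{18}R<\tfrac12R .
\]

By Lemma~\ref{lem:fourier}, there is an odd vector $e$ with $\varphi(e)\neq0$. Let $I$ be its support, and put $c_I=c\prod_{i\in I}q_i$. The $e_i$ with $i\in I$ are units, so $\chi_e$ is admissible of level $c_I$. By \eqref{eq:euler}, each of the nonzero elements $y_{c',\lambda}(\chi_e^{p^j})$ is a multiple of $y_{c_I,\lambda}(\chi_e^{p^j})$. Thus $\chi_e$ is nonvanishing.
\end{proof}

\section{Proofs of Theorems~\ref{thm:newform}, \ref{thm:curves} and~\ref{thm:main}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lift the given element of $\Sha(A/\bQ)[m]$ to a Selmer class $\xi=\sum_\lambda\xi_\lambda$ in $H^1(\bQ,A[m])=\bigoplus_\lambda H^1(\bQ,W_\lambda)$. Call a level $c$ \emph{good} if there is a nonvanishing character of level $c$, and $\xi$ is locally trivial at every prime factor of $c$. The level $1$ is good. If $c$ is good and $\xi_\lambda\neq0$, then $(\cO_\lambda\xi_\lambda)[\lambda]$ is a line in $\Sel_\lambda^+(c)$. We have two ways of passing from a good level $c$ to a larger good level $c'$.

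\begin{itemize}
\item[(a)] By Lemma~\ref{lem:image}(1) and Chebotarev's theorem, infinitely many auxiliary primes are active at no $\lambda$. Apply Proposition~\ref{prop:step} to such primes. By \eqref{eq:inactive}, the new level is good and all the groups $\Sel_\lambda^\pm$ are unchanged.
\item[(b)] Suppose that $c>1$. Fix $\lambda$ and linear forms $\psi^\pm$ on $\Sel_\lambda^\pm(c)$, with $\psi^+$ vanishing on $(\cO_\lambda\xi_\lambda)[\lambda]$. Take a nonvanishing character of level $c$ and the integer $R$ given by Proposition~\ref{prop:step}. Apply that proposition to the $R$ primes given by Proposition~\ref{prop:family}. The new level is good. For each sign, $d_\lambda^\pm$ drops by $1$ if $\psi^\pm\neq0$ and rises by $1$ if $\psi^\pm=0$. The groups $\Sel_{\lambda'}^\pm$ with $\lambda'\neq\lambda$ are unchanged.
\end{itemize}

We first use (a) to reach a good level $c>1$. Fix $\lambda$ with $\xi_\lambda\neq0$, and write $(d^+,d^-)=(d_\lambda^+(c),d_\lambda^-(c))$, so that $d^+\geq1$. When $d^+\geq2$, a nonzero form $\psi^+$ is allowed in (b). Suppose that $d^++d^-\geq3$. If $d^-=0$, we use (b) to pass to $(d^+-1,1)$. If $d^+=1$, we use (b) to pass to $(2,d^--1)$. So we may assume that $d^+\geq2$ and $d^-\geq1$, and then (b) lowers both dimensions. Repeating this, we arrive at $(1,0)$, $(2,0)$ or $(1,1)$.

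The last two cases cannot occur. Indeed, (b) takes $(2,0)$ to $(1,1)$. From $(1,1)$, apply Proposition~\ref{prop:family} with both forms nonzero and with the zero class in place of $\xi$, and then apply Proposition~\ref{prop:step}. This gives a nonvanishing character at whose level $d_\lambda^+=d_\lambda^-=0$, contrary to Lemma~\ref{lem:rank} and Proposition~\ref{prop:sha}.

Treating the primes $\lambda$ in turn, we obtain a good level $c>1$ such that $d_\lambda^+(c)+d_\lambda^-(c)=1$ whenever $\xi_\lambda\neq0$. By (a), there are infinitely many such levels. Let $\chi$ be a nonvanishing character of one of these levels $c$. Lemma~\ref{lem:rank} and Proposition~\ref{prop:sha} give
\begin{equation}\label{eq:sha-zero}
\Sha(B_\chi/M)[\lambda^\infty]=0\qquad\text{whenever }\xi_\lambda\neq0 .
\end{equation}

Let $\beta\in H^1(M,B_\chi)$ be the image of $\xi$ under the diagonal inclusion $A[m]\subset B_\chi$. We check that $\beta$ is trivial at every finite place $w$ of $M$. If $w\in S$, then over $M_w$ the inclusion factors through the diagonal $A\to A^{m-1}$, and $\xi$ dies in $H^1(M_w,A)$. If $w\mid c$, then $\xi$ itself is trivial at $w$. At all other $w$, the class $\xi$ is unramified and $B_\chi$ has good reduction, so Lang's theorem applies. Thus $\beta\in\Sha(B_\chi/M)$, and $\beta=0$ by \eqref{eq:sha-zero}.

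By Shapiro's lemma, the image of $\beta$ in $H^1(M,\Res_{L_\chi/M}A)=H^1(L_\chi,A)$ is the restriction of the given element of $\Sha(A/\bQ)$. So this element dies over $L_\chi$. Different levels give different fields, because $L_\chi/M$ is ramified exactly at the primes dividing $c$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:newform} and~\ref{thm:curves}}

\begin{lemma}\label{lem:assemble}
Let $A$ and $N$ be as in Theorem~\ref{thm:main}. Let $X$ be an everywhere locally soluble $A$-torsor of period $n>1$, all of whose prime factors are generic for $A$. Suppose that there is an imaginary quadratic field $M$ in which all prime factors of $2nN$ split, and such that every $L(f_j/M,s)$ has a simple zero at $s=1$. Then $X$ has points over infinitely many number fields of degree $n$ with dihedral Galois closure of degree $2n$, and $\ind(X)=n$.
\end{lemma}

\begin{proof}
For every prime power $p^a$ exactly dividing $n$, Theorem~\ref{thm:main} gives infinitely many cyclic ring class extensions of $M$ of degree $p^a$ that split the $p$-part of the class of $X$. Choose one for each $p$, and let $L$ be their compositum. Then $X(L)\neq\emptyset$ and $L/M$ is cyclic of degree $n$. Complex conjugation acts on $\Gal(L/M)$ by inversion, so $\Gal(L/\bQ)$ is dihedral of order $2n$.

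Let $K$ be the fixed field of a complex conjugation. It has degree $n$, and its Galois closure is $L$. The class of $X_K$ is killed by $[L:K]=2$ and by the odd integer $n$. Hence $X(K)\neq\emptyset$. Since $\per(X)$ divides $\ind(X)$, we get $\ind(X)=n$.
\end{proof}

If all prime factors of the level of a newform $f$ split in an imaginary quadratic field $M$, then $L(f/M,s)=L(f,s)L(f\otimes\varepsilon,s)$ vanishes to odd order at $s=1$. It therefore has a simple zero as soon as both factors vanish to order at most $1$.

\begin{proof}[Proof of Theorem~\ref{thm:newform}]
By the main theorem of Bump, Friedberg and Hoffstein \cite{BFH}, there is an imaginary quadratic field $M$ in which all prime factors of $2nN$ split, and such that $\ord_{s=1}L(f\otimes\varepsilon,s)\leq1$. Apply Lemma~\ref{lem:assemble}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
By the modularity theorem \cite{BCDT}, each $E_j$ is attached to a newform $f_j$. For $r=1$, the statement is a case of Theorem~\ref{thm:newform}. In general we use two results about an arbitrary elliptic curve over $\bQ$. By Smith \cite[Theorem 1.1]{Smi}, its quadratic twists of $2^\infty$-Selmer corank at most $1$ have natural density $1$. By \cite[Theorem 1.1]{OA}, if its $2^\infty$-Selmer corank is at most $1$, then its analytic rank equals that corank.

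The imaginary quadratic fields in which all prime factors of $2nN$ split have positive density. So for one of them, the twists of $E_1,\dots,E_r$ all have analytic rank at most $1$. Apply Lemma~\ref{lem:assemble} to $X=C_1\times\dots\times C_r$, which is a torsor of period $n$ under $E_1\times\dots\times E_r$.
\end{proof}

\end{document}
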